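\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ass}[prop]{Assumption}
\newtheorem{ddd}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\A}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ra}{\partial}
\newcommand{\ten}{\otimes}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title{Surgery for signature classes and additivity of higher signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, up to a factor two and under a condition on the reference space, the $K$-theoretic signature class is the only obstruction to making the Laplacian on a covering of an odd-dimensional manifold invertible in the middle degrees by surgery. In even dimensions we find infinitely many further obstructions. We deduce that the additivity of higher signatures along hypersurfaces with a spectral gap is equivalent to the strong Novikov conjecture. Combined with a recent counterexample to that conjecture, this shows that additivity fails in general.
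\end{abstract}

\maketitle
\markright{SURGERY FOR SIGNATURE CLASSES}

\section{Introduction}

If a closed oriented manifold is cut into two pieces, then by a theorem of Novikov
$$\sign(M_1\cup_\phi -M_2)=\sign(M_1)-\sign(M_2) \ ,$$
whatever the gluing map $\phi$. For the higher signatures of a group $\Gamma$ the analogous formula is false. In this paper we determine to what extent it becomes true if the Laplacian on the $\Gamma$-covering of the hypersurface is invertible in the middle degrees. We call a manifold with this property \emph{gapped}.

The gap condition goes back to Lott \cite{lo}. A manifold with gapped boundary has a signature class $\sigma(M)\in K_*(C^*_r\Gamma)$. It was constructed analytically in \cite{llp} and topologically in \cite{llk}; see \cite{lp} for a survey. The starting point of this paper is Wahl's study \cite{wa} of the behavior of the analytic class under Cartesian products. We will work with the topological class, which is additive. From this Leichtnam, L\"uck and Kreck \cite{llk} derived the additivity of higher signatures for all groups that satisfy the strong Novikov conjecture, that is, for which the assembly map
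$$K_*(B\Gamma)\ten\Q\to K_*(C^*_r\Gamma)\ten\Q$$
is injective. To our knowledge it was not known whether this hypothesis is needed, nor what the vanishing of $\sigma(M)$ means geometrically.

The signature class of a gapped manifold vanishes. Our main result (Theorem \ref{main}) is a converse, valid for every finitely generated group. Let $M$ be a manifold of dimension $2m+1\ge5$ with gapped, possibly empty, boundary. Assume that its covering and its stable normal bundle are induced from a finite complex $B$ whose Laplacian is invertible in degree $m$. Then
$$\sigma(M)=0\quad\Longrightarrow\quad M\sqcup M \text{ is bordant relative to the boundary to a gapped manifold.}$$
The condition on $B$ cannot be dropped (\S\ref{needed}). For closed $M$ it can always be achieved by taking the product with a suitable manifold of non-zero signature.

This is an analogue for the signature operator of a conjecture of Stolz, according to which the index is stably the only obstruction to extending a metric of positive scalar curvature from the boundary \cite[\S5]{rs}. In even dimensions the analogue is false (Theorem \ref{even}). Already over the free group $F_2$ there are infinitely many $4k$-manifolds with vanishing signature class such that no non-trivial linear combination of their boundaries bounds a gapped manifold. The new obstructions are signatures twisted by non-unitary representations. Up to a factor two they disappear in the product with a circle.

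In \S\ref{highsig} we apply the main result to the question, raised in \cite{llp}, of which higher signatures are cut-and-paste invariant. Under the gap condition, and allowing products with tori, we obtain a complete answer (Theorem \ref{equiv}): they are the ones that factor through the assembly map. In particular, \emph{the strong Novikov conjecture holds for $\Gamma$ if and only if the higher signatures of the groups $\Gamma\times\Z^k$ are additive along gapped hypersurfaces}.

A counterexample to the strong Novikov conjecture was recently given in the preprint \cite{oa}. This raises the question of which of its geometric consequences survive. The vanishing of higher $\hat A$-genera under positive scalar curvature does \cite{mwxyz}. Additivity does not: we obtain two $6$-manifolds that have different higher signatures and differ by cutting and pasting along a hypersurface whose Laplacian is invertible in all degrees. We also obtain a rationally essential $5$-manifold with a Galois covering that has no zero in its spectrum. These examples (Corollary \ref{counter}) are the only results that depend on \cite{oa}.

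Our proof follows the pattern of odd-dimensional surgery \cite[\S6]{wall}, in the form of Kreck \cite{kr}, where the target need not satisfy Poincar\'e duality. Surgery with coefficients is due to Cappell and Shaneson \cite{cs}, and manifolds without middle-dimensional cells were studied by Hausmann \cite{ha} and Weinberger \cite{we}. In those works the coefficient ring is the group ring or is close to a quotient of it. Here the rational group ring is only dense. We therefore first solve the surgery problem over the $C^*$-algebra, then approximate the solution, and then realize its denominators by cabling. The use of density to choose attaching maps comes from Farber and Weinberger \cite{fw} and Higson, Roe and Schick \cite{hrs}. Their manifolds bound, so that their higher signatures vanish. Manifolds with prescribed intersection forms were used in a related way in \cite[\S15]{ps}.

\subsection*{Conventions}

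Throughout, $\Gamma$ is a finitely generated group and $\A=C^*_r\Gamma$ is its complex reduced $C^*$-algebra. Complex conjugation of the coefficients extends to $\A$. Its fixed ring is the closure $\A_\R$ of $\R\Gamma$.

A complex is a bounded chain complex of finitely generated projective right $\A$-modules. The letter $V$ denotes an arbitrary left $\A$-module, and $H_k(C;V):=H_k(C\ten_\A V)$. A space over $\Gamma$ is a finite CW-complex $X$ with a principal $\Gamma$-covering, equivalently with a map to $B\Gamma$. We write $C(X)$ for the cellular chain complex of the covering, tensored with $\A$, and $H_k(X;V)$ for $H_k(C(X);V)$.

Manifolds are smooth, compact and oriented. Gluing maps include an isomorphism of the coverings. If $U\subset M$ has codimension zero, then $M\setminus U$ denotes the closure of the complement.

\section{Signature classes and spectral gaps}
\label{gaps}

Let $C$ be a complex. Choose $\A$-valued scalar products and let $\Delta_k=dd^*+d^*d$ be the Laplacian on $C_k$.

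\begin{lem}
\label{gaplem}
The following are equivalent:
\begin{enumerate}
\item $\Delta_k$ is invertible.
\item $C$ is the direct sum of a contractible complex and a complex that vanishes in degree $k$.
\item $H_k(C;V)=0$ for every $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (1). Then $C_k=dd^*C_k\oplus d^*dC_k$, and the subcomplexes $d^*C_k\to dd^*C_k$ and $d^*dC_k\to dC_k$ are contractible direct summands. This gives (2). Clearly (2) implies (3).

If $\Delta_k$ is not invertible, then some state vanishes on it. Hence there is a representation of $\A$ on a Hilbert space $V$ such that $\Delta_k$ has a kernel on $C_k\ten_\A V$. A non-zero vector in this kernel is a cycle orthogonal to all boundaries, so (3) fails.
\end{proof}

If these conditions hold, we say that $C$ has a \emph{gap in degree $k$}. By (3) this is a homotopy invariant property. By (1) it is equivalent to the dual complex $C^{n-*}$ having a gap in degree $n-k$.

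\begin{ddd}
A closed $n$-manifold $M$ over $\Gamma$ is {\rm gapped} if $C(M)$ has a gap in degree $\lfloor n/2\rfloor$. A manifold with boundary is {\rm gapped} if the same holds and if in addition its boundary is gapped.
\end{ddd}

For closed $M$ a gap in degree $k$ means that zero is not in the spectrum of the Hodge Laplacian on the $L^2$-forms of degree $k$ on the covering \cite[Ch.~2]{l}. Gapped manifolds fulfill the assumptions imposed on the boundary in \cite{llp}, \cite{llk} and \cite{wa}.

We use symmetric Poincar\'e complexes and pairs over $\A$ and their cobordism groups $L^n(\A)$, with projective modules \cite{ra}. A manifold over $\Gamma$ defines a Poincar\'e pair. We need the following standard facts.
\begin{enumerate}
\item[(L1)] Two $n$-dimensional Poincar\'e pairs $P_1,P_2$ with the same boundary have a union $P_1\cup-P_2$. It corresponds to the gluing of manifolds. In $L^n(\A)$
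$$[P_1\cup-P_2]+[P_2\cup-P_3]=[P_1\cup-P_3] \ .$$
\item[(L2)] There is an isomorphism $L^n(\A)\cong K_n(\A)$, see \cite{mi}, \cite{hr}. For $n=4k$ it maps an invertible selfadjoint matrix to the difference of its positive and negative spectral projections. For odd $n$ it is recalled in \S\ref{lag}.
\item[(L3)] For closed $M$ the class $[C(M)]$ agrees, up to sign and a power of two, with the index of the signature operator twisted by the Mishchenko--Fomenko bundle \cite{mi}, \cite{hr}. Cartesian products correspond to tensor products of Poincar\'e complexes.
\end{enumerate}

We recall the signature class of \cite{llk} in the form needed here. Let $(E,\varphi)$ be a $d$-dimensional Poincar\'e complex with a gap in degree $l=\lfloor d/2\rfloor$. By duality it also has a gap in degree $d-l$. Thus $E\simeq E_<\oplus E_>$, where the summands are concentrated in degrees $<l$ resp. $>d-l$.

For degree reasons there are no non-zero chain maps or homotopies between the two summands, so the decomposition is preserved by homotopy equivalences. Also for degree reasons, $\varphi$ induces the zero structure on $E_<$ and identifies $E_<^{d-*}$ with $E_>$. Hence the projection $E\to E_<$ is a canonical Poincar\'e pair $Q(E)$ with boundary $E$. In particular
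\begin{equation}
\label{vanish}
[E]=0\in L^d(\A) \ .
\end{equation}

Now let $M$ be an $n$-manifold with gapped boundary. We set
$$\hat C(M):=C(M)\cup-Q(C(\ra M)),\qquad \sigma(M):=[\hat C(M)]\in K_n(\A) \ .$$
The complex $\hat C(M)$ is the cone of $C(\ra M)_>\to C(M)$, and $C(\ra M)_>$ lies in degrees $>\lfloor n/2\rfloor$. Therefore
\begin{equation}
\label{cap}
H_k(\hat C(M);V)=H_k(M;V)\qquad\text{for } k\le\lfloor n/2\rfloor \ .
\end{equation}

\begin{prop}
\label{basic}
For manifolds with gapped boundary the following holds:
\begin{enumerate}
\item $\sigma(M_1\cup_\phi-M_2)=\sigma(M_1)-\sigma(M_2)$.
\item $\sigma(M)$ is invariant under bordism over $\Gamma$ relative to the boundary.
\item If $M$ is gapped, then $\sigma(M)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion follows from (L1), since $Q$ is canonical. It implies the second. The third follows from (\ref{cap}) and (\ref{vanish}).
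\end{proof}

\section{Lagrangians over the group $C^*$-algebra}
\label{lag}

Let $\ve=(-1)^m$ and endow $H=\A^r\oplus\A^r$ with the form
$$\lambda((x,y),(x',y'))=x^*y'+\ve\, y^*x' \ .$$
A Lagrangian is a direct summand that equals its annihilator. The graph $\{y=bx\}$ of a matrix $b$ is a Lagrangian if $b^*=-\ve b$.

First let $\ve=-1$. In the coordinates $x\pm iy$ the form is a multiple of the one given by $J=\diag(1,-1)$. A summand $\Lambda$ is a Lagrangian if and only if $J\Lambda$ is its orthogonal complement, that is, if and only if the reflection in $\Lambda$ anticommutes with $J$. Hence the Lagrangians are the modules
$$\Lambda_u=\{(x,y)~|~x+iy=u(x-iy)\},\qquad u\in M_r(\A)\text{ unitary.}$$
Note that $\Lambda_1=\A^r\oplus0$, that $\Lambda_{-1}=0\oplus\A^r$, and that $\Lambda_{-u}$ is complementary to $\Lambda_u$. We set $[\Lambda_u]:=[u]\in K_1(\A)$.

The substitution $y\mapsto iy$ reduces the case $\ve=1$ to the case $\ve=-1$. We use it to define $[\Lambda]$ for $\ve=1$.

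Write $H[m]$ for $H$ placed in degree $m$. A Lagrangian $\Lambda$ defines a $(2m+1)$-dimensional Poincar\'e pair $P(\Lambda)=(H[m]\to(H/\Lambda)[m])$. The union of two such pairs represents the formation $(H;\Lambda,\Lambda')$, and under the isomorphism (L2)
\begin{equation}
\label{formation}
[P(\Lambda)\cup-P(\Lambda')]=\pm([\Lambda]-[\Lambda']) \ .
\end{equation}

The stabilization of $\Lambda$ is the Lagrangian $\Lambda^{(s)}:=\Lambda\oplus(\A^s\oplus0)$ in $\A^{r+s}\oplus\A^{r+s}$.

\begin{lem}
\label{graph}
If $[\Lambda]=0$, then for some $s$ the Lagrangian $\Lambda^{(s)}$ is complementary to the graph of a matrix $b$ with $b^*=-\ve b$.
\end{lem}

\begin{proof}
We may assume that $\ve=-1$. Call a Lagrangian \emph{good} if it satisfies the conclusion. Write $\Lambda$ as the image of an injective map $v\mapsto(av,cv)$ with $a,c\in M_r(\A)$. Then $\Lambda$ is good if and only if for some $s$ and some selfadjoint $b=(b_{ij})$ the matrix
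$$T=\begin{pmatrix}c-b_{11}a&-b_{12}\\-b_{21}a&-b_{22}\end{pmatrix}\in M_{r+s}(\A)$$
is invertible. We show that three operations preserve this property.

(i) The shear $(a,c)\mapsto(a,c+ta)$ with $t$ selfadjoint. Replace $b_{11}$ by $b_{11}+t$.

(ii) The map $(a,c)\mapsto(wa,wc)$ with $w$ unitary. Conjugate $b$ by $w\oplus1$.

(iii) The flip $(a,c)\mapsto(c,-a)$. Replace $s$ by $r+s$ and $b$ by
$$\begin{pmatrix}0&1&0\\1&b_{11}&b_{12}\\0&b_{21}&b_{22}\end{pmatrix}.
\qquad\text{Then $T$ is replaced by}\qquad
\begin{pmatrix}-a&-1&0\\-c&-b_{11}&-b_{12}\\0&-b_{21}&-b_{22}\end{pmatrix}.$$
Subtract the second column, multiplied from the right by $a$, from the first. The first row becomes $(0,-1,0)$ and the complementary minor becomes $T\diag(-1,1)$. So the new matrix is invertible.

By (i) and (iii) the upper triangular shears also preserve the property. Hence so does, for selfadjoint $\theta$ with $\|\theta\|<1$, the rotation
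$$\begin{pmatrix}\cos\theta&-\sin\theta\\ \sin\theta&\cos\theta\end{pmatrix}=
\begin{pmatrix}1&-\tan\frac\theta2\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\ \sin\theta&1\end{pmatrix}
\begin{pmatrix}1&-\tan\frac\theta2\\0&1\end{pmatrix}.$$
This rotation replaces the unitary $u$ by $e^{i\theta}ue^{i\theta}$. Composing it with (ii) for $w=e^{i\theta}$, we see that $\Lambda_{e^{2i\theta}u}$ is good if $\Lambda_u$ is.

The Lagrangian $\Lambda_1$ is good: take $s=0$ and $b=1$. If $[u]=0$, then for some $s$ the unitary $u\oplus1_s$ is a finite product of factors $e^{2i\theta}$. Thus $\Lambda_{u\oplus1}=\Lambda_u^{(s)}$ is good, and therefore so is $\Lambda_u$.
\end{proof}

The next proposition turns $b$ into data that can be realized geometrically. It is the source of the factor two in the main theorem.

\begin{prop}
\label{approx}
Assume that $\Lambda$ is invariant under complex conjugation and that $[\Lambda]=0$. Then there are integers $s\ge0$, $q\ge1$ and a matrix $c$ over $\Z\Gamma$ such that $\Lambda^{(s)}\oplus\Lambda^{(s)}$ is complementary to the graph of $q^{-2}(c-\ve c^*)$.
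\end{prop}

\begin{proof}
Choose $s$ and $b$ as in Lemma \ref{graph}. The graph of the complex conjugate $\bar b$ is also complementary to $\Lambda^{(s)}$. Write $b=b'+ib''$ with $b',b''$ over $\A_\R$ and set
$$b_\R=\begin{pmatrix}b'&-b''\\b''&b'\end{pmatrix} .$$
Then $b_\R^*=-\ve b_\R$. Furthermore $b_\R$ is conjugate to $b\oplus\bar b$ by a scalar unitary $2\times2$-matrix, and such a matrix preserves $\Lambda^{(s)}\oplus\Lambda^{(s)}$. Hence the graph of $b_\R$ is complementary to $\Lambda^{(s)}\oplus\Lambda^{(s)}$.

Being complementary is an open condition, and $\Q\Gamma$ is dense in $\A_\R$. It remains to approximate $b_\R/2$ by a matrix of the form $q^{-2}c$.
\end{proof}

\section{Surgery for signature classes -- the odd case}
\label{odd}

In this section $n=2m+1$ with $m\ge2$. Let $B$ be a connected space over $\Gamma$ such that $\pi=\pi_1(B)\to\Gamma$ is surjective. Let $\xi$ be a stable oriented vector bundle on $B$. A \emph{$B$-manifold} is a manifold $M$ with a map $f:M\to B$ and a stable trivialization of $TM\oplus f^*\xi$. All surgeries are performed in the interior and preserve this structure.

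We use the following facts \cite[Theorems 1.1, 1.2]{wall}. By finitely many surgeries $f$ can be made $m$-connected. For $k\le m$, each element of $\pi_{k+1}(B,M)$ determines a regular homotopy class of framed immersed $k$-spheres. This class contains embeddings, and any of them can be used for surgery. Addition of elements corresponds to connected sum.

Let $M$ be an $n$-dimensional $B$-manifold with gapped boundary. A \emph{system} is a disjoint union $U\subset M$ of $r$ copies of $S^m\times D^{m+1}$ on which surgery can be done, each with a chosen lift to the covering. Its longitudes $e_i=S^m\times pt$ and meridians $f_i=pt\times S^m$, suitably oriented, identify $H_m(\ra U;\A)$ and its intersection form with $(H,\lambda)$. The pair $(x,y)$ corresponds to $ex+fy:=\sum(e_ix_i+f_iy_i)$.

We call $U$ \emph{full} if $H_m(U;V)\to H_m(M;V)$ is surjective for every $V$. We define
$$G(U):=\Ker\bigl(H\to H_m(M\setminus U;\A)\bigr) \ .$$
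This module is invariant under complex conjugation.

\begin{lem}
\label{class}
If $U$ is full, then $G=G(U)$ is a Lagrangian and $\sigma(M)=\pm[G]$.
\end{lem}

\begin{proof}
Let $E=C(\ra U)$. Gluing $Q(C(\ra M))$ to $C(M\setminus U)$ gives a Poincar\'e pair $E\to D$, which we orient such that $\hat C(M)=C(U)\cup-D$. As in (\ref{cap}), and by excision,
$$H_m(D;V)=H_m(M\setminus U;V),\qquad H_m(D,E;V)=H_m(M,U;V) \ .$$
The last group vanishes, since $U$ is full and $H_{m-1}(U;V)=0$. So the relative complex $D/E$ has a gap in degree $m$. By duality $D$ has a gap in degree $m+1$. We get exact sequences
\begin{equation}
\label{ses}
0\to H_{m+1}(D,E;V)\to H\ten V\to H_m(D;V)\to0 \ .
\end{equation}
For $V=\A$ this identifies $H_{m+1}(D,E;\A)$ with $G$.

By Lemma \ref{gaplem}(2) we may assume that $D/E$ vanishes in degree $m$. Then $G$ is the cokernel of the differential in degree $m+2$. Hence $G$ is finitely presented and
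$$H_{m+1}(D,E;V)=G\ten V,\qquad H^{m+1}(D,E;\A)=\Hom(G,\A) \ .$$
By (\ref{ses}) the map $G\ten V\to H\ten V$ is injective for all $V$. Thus $H/G$ is flat and finitely presented, hence projective, and $G$ is a direct summand.

Poincar\'e duality identifies the map $H\to H_m(D;\A)$ with the coboundary map $H^m(E;\A)\to H^{m+1}(D,E;\A)$. The latter is the restriction $\Hom(H,\A)\to\Hom(G,\A)$. Comparing kernels, we see that $G$ equals its annihilator.

It remains to compute $\sigma(M)$. The pair $(C(U),E)$ is induced from a Poincar\'e pair over $\C$, which we may replace by its homology. It is therefore the direct sum of $P(0\oplus\A^r)$ and the pair of $r$ discs $D^{n}$. Let $P'(\Lambda)$ be the pair obtained by replacing $0\oplus\A^r$ with a Lagrangian $\Lambda$. Its boundary is again $E$.

Choose $\Lambda$ complementary to $G$ with $[\Lambda]=[G]$, as in \S\ref{lag}. In the Mayer--Vietoris sequence of $P'(\Lambda)\cup-D$ the map
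$$H\ten V\to(H/\Lambda\oplus H/G)\ten V$$
is an isomorphism, and $H_{m-1}(E;V)=0$. So this union has a gap in degree $m$, and its class vanishes by (\ref{vanish}). By (L1) and (\ref{formation})
$$\sigma(M)=[C(U)\cup-P'(\Lambda)]+[P'(\Lambda)\cup-D]=\pm[\Lambda]=\pm[G] \ .$$
Here the discs contribute $r$ spheres $S^n$, whose class is zero.
\end{proof}

\begin{lem}
\label{cable}
Let $M$ be connected and $\pi_1(M)\to\Gamma$ surjective. Let $U$ be a full system. Assume that $G(U)$ is complementary to the graph of $q^{-2}(c-\ve c^*)$, where $c\in M_r(\Z\Gamma)$ and $q\ge1$ is an integer. Then $M$ can be made gapped by $r$ surgeries on $m$-spheres.
\end{lem}

\begin{proof}
Attach $1$-handles to $U$ inside $M$, away from the spheres $e_i,f_i$, to obtain a connected manifold $T$ such that $\pi_1(T)\to\Gamma$ is surjective. The manifold $M\setminus U$ is obtained from $M\setminus T$ by attaching cells of dimension $2m\ge m+2$. Hence the two have the same homology in degree $m$.

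We construct a new system $U'$ in the interior of $T$, with longitudes $e_i'$ and meridians $f_i'$. First take, inside the $i$-th component of $U$, the connected sum of $q$ parallel framed copies of the core. The parallel copies are unlinked. So in the homology of the covering of $T\setminus U'$ we have $f_i=qf_i'$ and $e_i'=qe_i$.

Next change $U'$ by a regular homotopy inside $T$. The relations become
\begin{equation}
\label{rel}
f_i=qf_i',\qquad e_j'=qe_j+\sum_i f_i'\beta_{ij} \ ,
\end{equation}
where $\beta$ is the equivariant linking matrix of the framed spheres. Pushing the $j$-th sphere once through the $i$-th along a path representing $g$ changes $\beta$ by $\pm(gE_{ij}-\ve g^{-1}E_{ji})$. Both signs occur, and $i=j$ is allowed; see the proof of \cite[Theorem 5.8]{wall}. Since $\pi_1(T)\to\Gamma$ is surjective, we can arrange that $\beta=c-\ve c^*$.

Let $M'$ be the result of surgery on $U'$. The spheres $e_i,f_i$ lie in $\ra T\subset M'$ and define a map
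$$\psi:H\ten V\to H_m(M';V) \ .$$

This map is surjective. Indeed, $H_m(M';V)$ is the quotient of $H_m(M\setminus U';V)$ by the longitudes $e_j'$. The kernel of $H_m(M\setminus U';V)\to H_m(M;V)$ is generated by the meridians $f_i'=q^{-1}f_i$. Finally $H_m(M;V)$ is generated by the $e_i$, since $U$ is full.

The map $\psi$ vanishes on $G(U)\ten V$, because these classes vanish already in the homology of $M\setminus T\subset M'$. It also vanishes on the graph of $q^{-2}\beta$, because by (\ref{rel})
$$\psi(qz,q^{-1}\beta z)=qez+f'\beta z=e'z=0 \ .$$
These two submodules span $H\ten V$. Thus $H_m(M';V)=0$ for every $V$.
\end{proof}

We now impose the following condition on the reference space.

\begin{ass}
\label{assB}
The complex $C(B)$ has a gap in degree $m$.
\end{ass}

It holds, for example, if $B$ has no cells of dimension $m$.

\begin{theorem}
\label{main}
Let Assumption \ref{assB} hold. Let $M$ be a $B$-manifold of dimension $2m+1\ge5$ with gapped boundary and with $\sigma(M)=0$.
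\begin{enumerate}
\item The manifold $M\sqcup M$ is $B$-bordant relative to the boundary to a gapped manifold $M'$, which is connected and has connected covering.
\item If $M$ is closed and $C(B)$ has a gap in every degree $\le m$, then $M'$ can be chosen such that $C(M')$ has a gap in every degree.
\end{enumerate}
\end{theorem}

By Proposition \ref{basic} the conclusion of (1) implies conversely that $2\sigma(M)=0$.

\begin{proof}
(1) We may assume that $f:M\to B$ is $m$-connected. Then $\pi_1(M)=\pi$. The module
$$\pi_{m+1}(B,M)=H_{m+1}(B,M;\Z\pi)$$
is finitely generated, since it is the first non-vanishing homology of a finite free complex. For the same reason $H_{m+1}(B,M;V)=\pi_{m+1}(B,M)\ten_{\Z\pi}V$. Represent a finite set of generators by a system $U$. The exact sequence
$$H_{m+1}(B,M;V)\to H_m(M;V)\to H_m(B;V)=0$$
shows that $U$ is full. By Lemma \ref{class} the module $G=G(U)$ is a Lagrangian with $[G]=0$.

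Choose $s,q,c$ as in Proposition \ref{approx}. Add to $U$ a number $s$ of standard spheres, contained in disjoint balls. The longitude of such a sphere bounds in the complement and its meridian is a new free generator. So $G$ is replaced by $G^{(s)}$.

Now form the connected sum $M\#M$, which is a surgery on $M\sqcup M$. Since $m\ge2$, homology in degree $m$ is additive under connected sums. Hence $U\sqcup U$ is a full system in $M\#M$, with Lagrangian $G^{(s)}\oplus G^{(s)}$. Lemma \ref{cable} gives $M'$. Its fundamental group is $\pi*\pi$, which maps onto $\Gamma$.

(2) Since $f$ is $m$-connected, $H_k(M;V)=H_k(B;V)=0$ for $k<m$. By the Mayer--Vietoris sequence, $H_k(M\#M;V)=0$ for $k<m$, $k\ne1$, and the intersection with the connecting sphere is an isomorphism $H_1(M\#M;V)\cong V$. Surgeries on $m$-spheres do not change these groups. Thus the only homology of $M'$ in degrees $\le m$ is $H_1(M';V)\cong V$.

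For $g\in\pi$ let $g',g''$ be its two copies in $\pi*\pi$. The loop $g'(g'')^{-1}$ is null-homotopic in $B$. Its lift crosses two lifts of the connecting sphere in opposite directions, so its class in $H_1(M';\A)=\A$ is $\pm(1-g)$. Let $\gamma$ be the product of these loops over a finite symmetric generating set of $\pi$. Its class $\pm\sum_g(1-g)$ is invertible in $\A$, because $C(B)$ has a gap in degree $0$.

Do surgery on $\gamma$. Let $W$ be the trace and $M''$ the result. The boundary map $H_2(W,M';V)\to H_1(M';V)$ is an isomorphism, so $H_k(W;V)=0$ for $k\le m$. Since $W$ is obtained from $M''$ by attaching a cell of dimension $2m\ge m+2$, the same holds for $M''$. By duality $C(M'')$ has a gap in every degree. The map $\pi_1(M'')\to\Gamma$ is still surjective.
\end{proof}

\section{Surgery for signature classes -- the even case}
\label{evensec}

In this section $\Gamma=F_2$ is the free group on two generators and $m\ge4$ is even. Note that $F_2$ satisfies the Baum--Connes conjecture.

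\begin{theorem}
\label{even}
There are stably parallelizable $2m$-manifolds $W_1,W_2,\dots$ over $F_2$ with gapped boundary such that the following holds:
\begin{enumerate}
\item $\sigma(W_k)=0$ for all $k$.
\item No non-trivial integral linear combination of the manifolds $\ra W_k$ is the boundary of a gapped manifold over $F_2$.
\item Two copies of $\ra W_k\times S^1$ bound a gapped manifold over $F_2\times\Z$.
\end{enumerate}
\end{theorem}

For the proof we use signatures with indefinite flat coefficients \cite{me}, \cite{ne}. Evaluating them at generic representations is in the spirit of \cite{le}. Let $\rho:F_2\to U(l,l)$ be a representation preserving the hermitian form $J$. A $2m$-manifold $W$ over $F_2$ has a twisted signature $\sign(W,\rho)$, the signature of the intersection form on its $m$-th homology with coefficients in $\rho$. This number is additive under gluing along boundary components.

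For closed $W$ it is a characteristic number, hence locally constant in $\rho$. Since $U(l,l)^2$ is connected and the trivial representation gives $(l-l)\sign(W)$, we have
\begin{equation}
\label{closed}
\sign(W,\rho)=0\qquad\text{for closed } W \ .
\end{equation}

\begin{lem}
\label{generic}
Let $W$ be a gapped $2m$-manifold over $F_2$. Then there is $l\ge1$ such that $\sign(W,\rho)=0$ for a dense set of representations $\rho:F_2\to U(l,l)$.
\end{lem}

\begin{proof}
The cellular Laplacian $\Delta_m$ is a matrix over $\Z F_2$ that is invertible over $\A$. By \cite{ht}, \cite{cm} there are finite-dimensional unitary representations $\pi_l$ with $\|\pi_l(a)\|\to\|a\|_\A$ for every matrix $a$ over $\C F_2$. Applying this to $\|\Delta_m\|-\Delta_m$, we find that $\pi_l(\Delta_m)$ is invertible for large $l$.

Let $\pi_l$ have dimension $l$. Evaluation at $\pi_l\oplus\pi_l$ shows that the regular function $\rho\mapsto\det\rho(\Delta_m)$ on $GL_{2l}(\C)^2$ is not identically zero. Hence it is non-zero on a dense subset of the connected real form $U(l,l)^2$.

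The map $\rho(\Delta_m)$ sends cycles to boundaries. If it is injective, then by counting dimensions every $m$-cycle is a boundary, so that $\sign(W,\rho)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
Let $\rho_0:F_2\to SU(1,1)$ be irreducible, with $J=\diag(1,-1)$. Let $\rho_k$ be its twist by a character that takes the value $e^{i/k}$ on the first generator. The representations $\rho_1,\bar\rho_1,\rho_2,\bar\rho_2,\dots$ are irreducible and are distinguished by their determinants. By the density theorem the map
$$(\rho_1,\dots,\rho_k):\R F_2\to M_2(\C)^k$$
is surjective. Choose $x_k\in\Q F_2$ such that $\rho_k(x_k)$ is close to $\left(\begin{smallmatrix}0&0\\2&0\end{smallmatrix}\right)$ and $\rho_j(x_k)$ is close to zero for $j<k$. We have
$$J\rho_j(1+x_k^*x_k)=J+\rho_j(x_k)^*J\rho_j(x_k) \ .$$
This matrix is close to $\diag(-3,-1)$ for $j=k$ and close to $J$ for $j<k$. It is therefore non-degenerate, of signature $-2$ resp. $0$.

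Choose an integer $q_k\ge1$ with $q_kx_k\in\Z F_2$ and set
$$h_k=2q_k^2(1+x_k^*x_k)\oplus(-2) \ .$$
This matrix has the form $c+c^*$ with $c$ over $\Z F_2$. By the construction in \cite[Theorem 5.8]{wall} we can attach two $m$-handles to the boundary connected sum of two copies of $S^1\times D^{2m-1}$ and obtain a stably parallelizable manifold $W_k\simeq S^1\vee S^1\vee S^m\vee S^m$ with intersection form $h_k$.

Since $h_k$ is invertible over $\A$ and $H_{m-1}(W_k;V)=0$, the homology sequence of the pair gives $H_{m-1}(\ra W_k;V)=0$. So $\ra W_k$ is gapped.

(1) By (\ref{cap}) and duality, $\hat C(W_k)$ has gaps in the degrees $m\pm1$. Hence it is the direct sum of the form $h_k$ and a Poincar\'e complex with a gap in degree $m$. The first summand of $h_k$ is positive and the second is negative. By (L2) and (\ref{vanish}), $\sigma(W_k)=[1]-[1]=0$.

(2) Assume that a finite sum $\sum n_k\ra W_k$ bounds a gapped manifold $W$. Let $j$ be the smallest index with $n_j\ne0$. Choose $l$ for $W$ as in Lemma \ref{generic}. The form that defines $\sign(W_k,\rho)$ is $J\rho(h_k)$. For $\rho=\rho_j^{\oplus l}$ it is non-degenerate if $k\ge j$, and
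$$\sign(W_j,\rho)=-2l,\qquad \sign(W_k,\rho)=0\quad\text{for } k>j \ .$$
For the finitely many $k$ that occur, the same holds in a neighborhood of $\rho_j^{\oplus l}$. This neighborhood contains a representation with $\sign(W,\rho)=0$. The closed manifold $(\sum n_kW_k)\cup-W$ then has twisted signature $-2ln_j\ne0$, which contradicts (\ref{closed}).

(3) The two summands of $C(\ra W_k)$ lie in degrees $\le m-2$ resp. $\ge m+1$. Their tensor products with $C(S^1)$ lie in degrees $\le m-1$ resp. $\ge m+1$. So $\ra W_k\times S^1$ is gapped and
$$\hat C(W_k\times S^1)\simeq\hat C(W_k)\ten C(S^1) \ .$$
This complex is null-cobordant by (1). Now apply Theorem \ref{main} to $W_k\times S^1$, with $B=(S^1\vee S^1)\times S^1$ and $\xi$ trivial.
\end{proof}

\section{Additivity of higher signatures}
\label{highsig}

For a closed $n$-manifold $f:M\to B\Gamma$ we set
$$\cL(M):=f_*(L(M)\cap[M])\in\bigoplus_{i\ge0}H_{n-4i}(\Gamma;\Q) \ .$$
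The higher signature associated to $\tau\in H^j(\Gamma;\Q)$ is $\sign_\tau(M):=\langle\tau,\cL(M)\rangle$. By (L3) and the index theorem there is a linear map
$$\mu:H_*(\Gamma;\Q)\to K_*(\A)\ten\Q\qquad\text{with}\qquad\mu(\cL(M))=\sigma(M)\ten1 \ .$$
Under the Chern character it agrees with the assembly map, up to a non-zero factor in each degree; see \cite[\S7]{lp}. Thus the strong Novikov conjecture asserts that $\mu$ is injective.

We note two properties of its kernel. First, $\Ker\mu$ is graded modulo four. Indeed, $\mu$ preserves the parity, signature classes of closed manifolds are defined over $\A_\R$, and the periodicity $L^n(\A)\cong L^{n+2}(\A)$ is multiplication by $i$. So complex conjugation acts with opposite signs on the images of $H_j$ and $H_{j+2}$.

Second, by the product formula and the K\"unneth theorem the kernel for $\Gamma\times\Z^k$ is
\begin{equation}
\label{kuenneth}
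\Ker\mu\ten H_*(\Z^k;\Q) \ .
\end{equation}

\begin{prop}
\label{realize}
Let $j$ be odd, let $x\in\bigoplus_{i\ge0}H_{j-4i}(\Gamma;\Q)$ and let $4k>j+1$. There is a gapped closed $(j+4k)$-manifold $N$ over $\Gamma$ with $\cL(N)$ a non-zero multiple of $x$ if and only if $\mu(x)=0$.
\end{prop}

\begin{proof}
The condition is necessary by Proposition \ref{basic}. Assume that $\mu(x)=0$. By Thom's computation of rational bordism there is a closed $j$-manifold $Y$ over $\Gamma$ such that $\cL(Y)$ is a non-zero multiple of $x$. Passing to a multiple of $Y$, we may assume that $\sigma(Y)=0$.

Attach finitely many $1$-cells to $Y$ to obtain a connected space $Y'$ over $\Gamma$ with $\pi_1(Y')\to\Gamma$ surjective. The stable normal bundle of $Y$ extends to $Y'$. By \cite{mk} there is a closed almost parallelizable $4k$-manifold $X$ with $\sign(X)\ne0$. Its stable normal bundle is induced from $S^{4k}$. Hence $Y\times X$ is a $B$-manifold for $B=Y'\times S^{4k}$.

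Write $j+4k=2m+1$. Then $j<m<4k$, so $B$ has no cells of dimension $m$. Furthermore
$$\sigma(Y\times X)=\sign(X)\,\sigma(Y)=0,\qquad \cL(Y\times X)=\sign(X)\,\cL(Y) \ .$$
The assertion follows from Theorem \ref{main}, since $\cL$ is a bordism invariant.
\end{proof}

For $\tau\in H^j(\Gamma;\Q)$ let $\tau_k\in H^{j+k}(\Gamma\times\Z^k;\Q)$ be the product of $\tau$ with the orientation class of the torus $T^k$.

\begin{theorem}
\label{equiv}
The following are equivalent. In (2) to (4) the condition is required for all $k\ge0$, for manifolds over $\Gamma\times\Z^k$.
\begin{enumerate}
\item $\tau$ vanishes on $\Ker\mu$.
\item There is a rational-valued function $s$ on manifolds with gapped boundary such that
$$\sign_{\tau_k}(M_1\cup_\phi-M_2)=s(M_1)-s(M_2) \ .$$
\item If $\ra M_1$ is gapped, then $\sign_{\tau_k}(M_1\cup_\phi-M_2)$ does not depend on $\phi$.
\item $\sign_{\tau_k}$ vanishes on gapped closed manifolds.
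\end{enumerate}
It is enough to require (3) for $k\le2$ and in even dimensions, or (4) for $k\le1$ and in odd dimensions. In particular these conditions hold for all $\tau$ if and only if $\Gamma$ satisfies the strong Novikov conjecture.
\end{theorem}

\begin{proof}
That (1) implies the other statements is the argument of \cite{llk}. By (\ref{kuenneth}) there is a linear functional $\ell$ on rational $K$-theory with $\tau_k=\ell\circ\mu$. Proposition \ref{basic} gives (4), and it gives (2) with $s=\ell\circ\sigma$. Clearly (2) implies (3).

Assume that (1) fails. Then there is $x\in\Ker\mu$ with $\langle\tau,x\rangle\ne0$ all of whose components have degree congruent to $j$ modulo four. Choose $k\in\{0,1\}$ such that $j+k$ is odd. By (\ref{kuenneth}) we may apply Proposition \ref{realize} to $x\times[T^k]$. We obtain a gapped closed odd-dimensional manifold $N$ over $\Gamma\times\Z^k$ with $\sign_{\tau_k}(N)\ne0$. Hence (4) fails.

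Now consider $M_1=M_2=N\times[0,1]$ over $\Gamma\times\Z^k\times\Z$, with the constant map in the last factor. The covering of the boundary is a disjoint union of copies of the covering of $N$, so the boundary is gapped. Let $\phi$ be the identity. Let $\phi'$ be the identity at one end and the deck transformation given by a generator of the last factor at the other end.

Both gluings yield $N\times S^1$. The circle is mapped to the last factor with degree $0$ for $\phi$ and with degree $\pm1$ for $\phi'$. So $\sign_{\tau_{k+1}}$ takes the values $0$ and $\pm\sign_{\tau_k}(N)$, and (3) fails.
\end{proof}

If we allow products with free groups, then there is no need to raise the dimension, and the gap can be achieved in all degrees.

\begin{prop}
\label{acyclic}
Let $M$ be a closed manifold of dimension $2m+1\ge5$ over $\Gamma\times F_2^{m+1}$ with $\sigma(M)=0$. Then $M\sqcup M$ is bordant over this group to a manifold whose covering is connected and has invertible Laplacian in every degree.
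\end{prop}

\begin{proof}
Let $Z=(S^1\vee S^1)^{m+1}$ be the classifying space of $F_2^{m+1}$. Attach $1$-cells to $M$ to obtain a connected space $Y$ over $\Gamma$ with $\pi_1(Y)\to\Gamma$ surjective, and extend the stable normal bundle to $Y$. Then $M$ is a $B$-manifold for $B=Y\times Z$.

The Laplacian of $C(B)$ is the sum of the Laplacians of the factors, which are non-negative. In total degree $\le m$ at least one of the factors $S^1\vee S^1$ occurs in degree zero. There its Laplacian is invertible, since $F_2$ is not amenable. So Theorem \ref{main}(2) applies.
\end{proof}

We now use the following result \cite[Theorem 1.1]{oa}. There are a finitely generated torsion-free group $\Gamma_0$, an embedding $\iota:\Z^2\to\Gamma_0$ and a class $\omega\in H^2(\Gamma_0;\Z)$ such that $\langle\iota^*\omega,[T^2]\rangle=1$ and such that $\iota_*$ maps the Bott generator of rank zero in $K_0(C^*_r\Z^2)$ to zero in $K_0(C^*_r\Gamma_0)$.

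\begin{cor}
\label{counter}
Let $\Gamma=\Gamma_0\times\Z^3\times F_2^3$.
\begin{enumerate}
\item There is a closed $5$-manifold $f:N\to B\Gamma$ with $f_*[N]\ne0$ in $H_5(\Gamma;\Q)$ whose $\Gamma$-covering is connected and has no zero in the spectrum of the Hodge Laplacian in any degree.
\item There are two closed $6$-manifolds over $\Gamma\times\Z$ that are related by cutting and pasting along $N\sqcup N$ and have different higher signatures.
\end{enumerate}
In particular the higher signatures of $\Gamma\times\Z$ have no additive extension to manifolds with gapped boundary.
\end{cor}

\begin{proof}
The signature class of $T^2$ over $\Z^2$ has rank $\sign(T^2)=0$, so it is a multiple of the Bott generator. Hence it vanishes over $\Gamma_0$. By (L3) the signature class of $T^5=T^2\times T^3$ vanishes over $\Gamma_0\times\Z^3$, and therefore over $\Gamma$.

Proposition \ref{acyclic} gives a manifold $N$ with $f_*[N]=2[T^5]$. The product of $\omega$ with the orientation class of $T^3$ takes the value $2$ on this class. This proves (1). For (2) use the two gluings in the proof of Theorem \ref{equiv}.
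\end{proof}

\section{Further remarks}

\subsection{The condition on the reference space}
\label{needed}

Theorem \ref{main} is false without Assumption \ref{assB}. Let
$$X=(\C P^2\times\C P^2)\sqcup-\C P^4$$
and consider $M=S^1\times X$ over $\Gamma=\Z$. Then $\sigma(M)=0$, since $\sign(X)=0$. If $t$ generates $H^1(\Z;\Z)$, then the bordism invariant $\langle t\,p_1^2,[M]\rangle$ equals $18-25\ne0$. But the trivial representation is a module over $C^*_r\Z$. So a gapped $9$-manifold over $\Z$ has no rational cohomology in degree four, and this invariant vanishes on it. Hence no multiple of $M$ is bordant to a gapped manifold.

\subsection{The maximal $C^*$-algebra}

Theorems \ref{main}, \ref{even} and \ref{equiv} hold with the same proofs for $\A=C^*_{max}\Gamma$. The gap condition is then stronger, since it refers to all unitary representations.

The cohomology class in Corollary \ref{counter} is a product of classes of degree at most two. By \cite{hs} such classes vanish on the kernel of the maximal assembly map. So this higher signature is homotopy invariant, and it is additive under the stronger gap condition. Its failure to be additive under Lott's condition is thus not caused by a failure of the Novikov conjecture.

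\subsection{What is not proved}

We do not know whether the factor two in Theorem \ref{main} is needed. For non-empty boundary the theorem concerns the topological signature class; we have not compared it with the analytic class of \cite{wa}. The products with tori in Theorem \ref{equiv} are used in an essential way in the proof, and we make no claim about cutting and pasting over $\Gamma$ alone. Finally, the group $\Gamma_0$ of \cite{oa} is not asserted to be finitely presented, and we do not claim that the covering in Corollary \ref{counter} is the universal one.

\begin{thebibliography}{MWXYZ}

\bibitem[CS]{cs} S.~Cappell, J.~Shaneson, \emph{The codimension two placement problem and homology equivalent manifolds}, Ann. of Math. 99 (1974).

\bibitem[CM]{cm} B.~Collins, C.~Male, \emph{The strong asymptotic freeness of Haar and deterministic matrices}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

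\bibitem[FW]{fw} M.~Farber, S.~Weinberger, \emph{On the zero-in-the-spectrum conjecture}, Ann. of Math. 154 (2001).

\bibitem[HT]{ht} U.~Haagerup, S.~Thorbj{\o}rnsen, \emph{A new application of random matrices: ${\rm Ext}(C^*_{red}(F_2))$ is not a group}, Ann. of Math. 162 (2005).

\bibitem[HS]{hs} B.~Hanke, T.~Schick, \emph{The strong Novikov conjecture for low degree cohomology}, Geom. Dedicata 135 (2008).

\bibitem[Ha]{ha} J.-C.~Hausmann, \emph{Manifolds without middle dimensional handles}, Michigan Math. J. 27 (1980).

\bibitem[HR]{hr} N.~Higson, J.~Roe, \emph{Mapping surgery to analysis I, II}, $K$-Theory 33 (2005).

\bibitem[HRS]{hrs} N.~Higson, J.~Roe, T.~Schick, \emph{Spaces with vanishing $\ell^2$-homology and their fundamental groups (after Farber and Weinberger)}, Geom. Dedicata 87 (2001).

\bibitem[Kr]{kr} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999).

\bibitem[LLP]{llp} E.~Leichtnam, J.~Lott, P.~Piazza, \emph{On the homotopy invariance of higher signatures for manifolds with boundary}, J. Differential Geom. 54 (2000).

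\bibitem[LLK]{llk} E.~Leichtnam, W.~L\"uck, M.~Kreck, \emph{On the cut and paste property of higher signatures of a closed oriented manifold}, Topology 41 (2002).

\bibitem[LP]{lp} E.~Leichtnam, P.~Piazza, \emph{Elliptic operators and higher signatures}, Ann. Inst. Fourier 54 (2004).

\bibitem[Le]{le} J.~Levine, \emph{Link invariants via the eta invariant}, Comment. Math. Helv. 69 (1994).

\bibitem[Lo]{lo} J.~Lott, \emph{Higher eta-invariants}, $K$-Theory 6 (1992).

\bibitem[L\"u]{l} W.~L\"uck, \emph{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer, 2002.

\bibitem[MWXYZ]{mwxyz} Q.~Ma, J.~Wang, Z.~Xie, G.~Yu, B.~Zhu, \emph{Positive scalar curvature and higher $\widehat A$-genera}, arXiv:2612.11678.

\bibitem[Me]{me} W.~Meyer, \emph{Die Signatur von lokalen Koeffizientensystemen und Faserb\"undeln}, Bonner Math. Schriften 53 (1972).

\bibitem[Mi]{mi} J.~G.~Miller, \emph{Signature operators and surgery groups over $C^*$-algebras}, $K$-Theory 13 (1998).

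\bibitem[MK]{mk} J.~Milnor, M.~Kervaire, \emph{Bernoulli numbers, homotopy groups, and a theorem of Rohlin}, Proc. Internat. Congress Math. 1958, Cambridge Univ. Press, 1960.

\bibitem[Ne]{ne} W.~D.~Neumann, \emph{Manifold cutting and pasting groups}, Topology 14 (1975).

\bibitem[OA]{oa} OpenAI, \emph{A torsion-free counterexample to reduced Baum--Connes injectivity}, preprint, 23 September 2026, github.com/openai/math.

\bibitem[PS]{ps} P.~Piazza, T.~Schick, \emph{Bordism, rho-invariants and the Baum--Connes conjecture}, J. Noncommut. Geom. 1 (2007).

\bibitem[Ra]{ra} A.~Ranicki, \emph{The algebraic theory of surgery I, II}, Proc. London Math. Soc. 40 (1980).

\bibitem[RS]{rs} J.~Rosenberg, S.~Stolz, \emph{Metrics of positive scalar curvature and connections with surgery}, in: Surveys on Surgery Theory, Vol.~2, Ann. of Math. Stud. 149, 2001.

\bibitem[Wah]{wa} C.~Wahl, \emph{Product formula for Atiyah-Patodi-Singer index classes and higher signatures}, J. $K$-Theory 6 (2010).

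\bibitem[Wal]{wall} C.~T.~C.~Wall, \emph{Surgery on Compact Manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\bibitem[We]{we} S.~Weinberger, \emph{Higher $\rho$-invariants}, in: Tel Aviv Topology Conference: Rothenberg Festschrift, Contemp. Math. 231, 1999.

\end{thebibliography}

\end{document}
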